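\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ww}{{\mathbf{w}}}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\bad}{{\mathsf{bad}}}
\newcommand{\PF}{{\mathrm{PF}}}
\newcommand{\CP}{{\mathrm{CP}}}
\newcommand{\NC}{{\mathrm{NC}}}
\newcommand{\MC}{{\mathrm{MC}}}
\newcommand{\Fix}{{\mathrm{Fix}}}

\title[Noncrossing Chains and Parking Functions]{Noncrossing Chains and Parking Functions\\ of Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge in the lattice of noncrossing partitions of a finite Coxeter group $W$ is called bad if it goes down in the Bruhat order. For one Coxeter element in each of the types $A$ and $B$, Cheng, Eu, Fu and Yao matched the maximal chains with parking functions so that the $i$th edge is bad exactly when the $i$th car is unlucky. We construct such a bijection for every $W$ and every standard Coxeter element, with cars that park on the Coxeter diagram. The construction is case-free, and it also gives a bijective proof of Deligne's formula $n!h^n/|W|$. In type $D$ it amounts to parking on a dead-end street, and we prove that no ordinary parking rule works outside the types $A$, $B$ and $D$. We then extend the enumeration to chains with arbitrary ranks in all types, and the correspondence with parking functions to such chains in the three classical types.
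\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be an irreducible finite Coxeter group of rank $n$ with Coxeter number $h$. Its lattice of noncrossing partitions has $n!h^n/|W|$ maximal chains, and Josuat-Verg\`es \cite{JV} refined this number by counting the \emph{bad edges} of a chain. In types $A$ and $B$, bijections between maximal chains and parking functions go back to Stanley \cite{Stanley} and Biane \cite{Biane}. Cheng, Eu, Fu and Yao \cite{CEFY} found bijections under which the $i$th edge is bad if and only if the $i$th car misses its preferred space. They treat the two types separately, for the Coxeter elements $(1,2,\dots,n+1)$ and $(1,\dots,n,-1,\dots,-n)$.

We give one construction that covers every $W$ and every standard Coxeter element (Theorem \ref{thm:uniform}). It also encodes the maximal chains by words, which proves the chain number formula bijectively (Theorem \ref{thm:words}). We determine exactly when the cars can be given an ordinary parking rule: this is possible in types $A$, $B$ and $D$, and in no other type (Theorems \ref{thm:classical} and \ref{thm:no-lot}). Finally, we remove the assumption that the chains are maximal (Theorems \ref{thm:formulas} and \ref{thm:convoys}).

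\subsection{Noncrossing lattices and bad edges}
Let $S$ and $T$ be the sets of simple reflections and of all reflections of $W$, with length functions $\ell_S$ and $\ell_T$. Write $\mu\le\nu$ if $\ell_T(\mu)+\ell_T(\mu^{-1}\nu)=\ell_T(\nu)$. Throughout, $c$ is a \emph{standard Coxeter element}, that is, the product of the elements of $S$ in any order, and $\NC(W,c)$ is the interval $[e,c]$. A covering pair $(\mu,\nu)$ in $\NC(W,c)$ is an \emph{edge}. It is \emph{good} if $\ell_S(\mu)<\ell_S(\nu)$ and \emph{bad} otherwise. Let $\MC(W,c)$ be the set of maximal chains $\ww:e=\omega_0<\omega_1<\cdots<\omega_n=c$, and put
\[
M(W;q_1,\dots,q_n):=\sum_{\ww\in\MC(W,c)}\ \prod_{i\,:\,(\omega_{i-1},\omega_i)\text{ is bad}} q_i .
\]
This polynomial does not depend on $c$; see (\ref{eqn:sum}). Its diagonal is given by \cite[Proposition~3.6]{JV}.

\begin{thm}[Josuat-Verg\`es] \label{thm:JV}
If $d_1\le\cdots\le d_n$ are the degrees of $W$, then
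\[
M(W;q,\dots,q)=\frac{n!}{|W|}\prod_{i=1}^n\big(d_i+(h-d_i)q\big).
\]
\end{thm}

Biane and Josuat-Verg\`es \cite{BJ2} factored the multivariate polynomial in type $A$, and in \cite{BJ} they asked for similar formulas in other types. In the language of exceptional sequences, where good edges become relatively projective terms, it was factored by Igusa \cite{Igusa} in type $A$ and by Igusa and Sen \cite{IS} in type $B$. Igusa also gave a recursion for it, showed that it is not a product of linear factors for $D_4$, and conjectured the same for $D_n$, $E_6$, $E_7$, $E_8$ and $F_4$.

\subsection{Parking functions of $W$}
Write $[n]:=\{1,\dots,n\}$. In the classical problem, $n$ cars enter a one-way street with spaces $1,\dots,n$, and car $i$ takes the first free space $p_i$ at or after its preference $a_i$. The lists $(a_1,\dots,a_n)$ for which every car parks form the set $\PF^A_n$. Such a list is determined by its outcome $(p_1,\dots,p_n)$ and its displacements $\delta_i=p_i-a_i$. The only constraint on $\delta_i\ge0$ is that it be less than the position of $p_i$ within its run of consecutive spaces in $\{p_1,\dots,p_i\}$. We carry this description over to the Coxeter diagram.

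For a connected subset $K\subseteq S$, let $h_K$ be the Coxeter number of the parabolic subgroup $W_K$. For $s\in K$, let $s^*\in K$ be the conjugate of $s$ by the longest element of $W_K$. Fix positive integers $\rho_K(s)$ such that
\begin{equation} \label{eqn:rho}
\rho_K(s)+\rho_K(s^*)=h_K .
\end{equation}
One may take $h_K/2$ when $h_K$ is even. When $h_K$ is odd, we have $s\neq s^*$, and one may round in opposite directions. If $K$ is of type $A$, another choice is the position of $s$ along the path $K$. For an arbitrary $J\subseteq S$ and $s\in J$, define $h_J(s)$, $\rho_J(s)$ and $s^*$ by using the connected component of $J$ that contains $s$.

A \emph{parking function of $W$} is a sequence $\alpha=((p_1,\delta_1),\dots,(p_n,\delta_n))$, where $(p_1,\dots,p_n)$ is an ordering of $S$ and the $\delta_i$ are integers with
\[
0\le\delta_i<\rho_{J_i}(p_i),\qquad J_i:=\{p_1,\dots,p_i\}.
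\]
Following \cite{CEFY}, we call car $i$ \emph{lucky} if $\delta_i=0$ and \emph{reluctant} otherwise. Let $\PF(W)$ be the set of these sequences. Our first result holds for every choice of $\rho$.

\begin{thm} \label{thm:uniform}
For every $W$ and $c$, there is an explicit bijection $\varphi:\alpha\mapsto\ww$ of $\PF(W)$ onto $\MC(W,c)$ under which car $i$ is reluctant if and only if $(\omega_{i-1},\omega_i)$ is bad. Moreover, $\omega_i$ is conjugate to $p_1p_2\cdots p_i$ for every $i$.
\end{thm}

\subsection{Words}
A \emph{flat} is an intersection of reflecting hyperplanes of $W$. The fixed space $\Fix(\omega)$ of any $\omega\in W$ is a flat of codimension $\ell_T(\omega)$. Let $\kappa(X)$ be the number of flats of codimension one in a flat $X$.

\begin{thm} \label{thm:words}
For every $W$ and $c$, there is an explicit bijection
\[
\psi:[nh]\times[(n-1)h]\times\cdots\times[h]\longrightarrow W\times\MC(W,c),\qquad x_1\cdots x_n\mapsto(g,\ww),
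\]
under which $(\omega_{i-1},\omega_i)$ is bad if and only if $x_i>2\kappa(\Fix(\omega_{i-1}))$.
\end{thm}

In particular, $|W|\cdot|\MC(W,c)|=n!h^n$. Deligne \cite{Deligne} and Reading \cite{Reading} obtained the chain number by solving a recursion type by type, and Chapuy and Douvropoulos \cite{CD} solved that recursion uniformly. Pr\"ufer codes in types $B$ and $D$ were given by Chen and Igusa \cite{CI}. We know of no earlier bijection that applies to all $W$.

\subsection{Parking lots}
The set $\PF^B_n=[n]^n$ consists of all preference lists for a circular street with $n$ spaces. For type $D_n$, $n\ge4$, take a dead-end street with bays $1,\dots,n-1$. The last bay has two spaces, and each other bay has one. A car drives to its preferred bay and goes on until it finds room, turning back at the dead end if necessary. A sign specifies which space of the last bay is filled first. We put $\PF^D_n:=\{+,-\}\times[n-1]^n$. In all of these models, a car is lucky if it parks where it prefers and reluctant otherwise.

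\begin{thm} \label{thm:classical}
Let $W$ be of type $A_n$, $B_n$ or $D_n$. For every $c$, there is an explicit bijection of $\PF^A_n$, $\PF^B_n$ or $\PF^D_n$, respectively, onto $\MC(W,c)$ under which car $i$ is reluctant if and only if $(\omega_{i-1},\omega_i)$ is bad.
\end{thm}

One would like such a description for every $W$. To see that none exists, define a \emph{parking lot} for $n$ cars to be any finite set of bays with positive integer capacities, together with a rule of the following kind. Each car prefers a bay. If that bay is not full, the car parks there and is lucky. Otherwise the car is reluctant, and the rule either sends it to a bay with room or turns it away. The rule may depend in any way on the preferences of this car and of the earlier ones. The \emph{enumerator} of the lot is the sum of $\prod_{i\text{ reluctant}}q_i$ over the preference lists for which all $n$ cars park.

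\begin{thm} \label{thm:no-lot}
The polynomial $M(W;q_1,\dots,q_n)$ is a nonnegative linear combination of enumerators of parking lots if and only if $W$ is of type $A$, $B$ or $D$.
\end{thm}

\subsection{Chains with arbitrary ranks}
For $\nu\in\NC(W,c)$, let $W_\nu$ be the pointwise stabilizer of $\Fix(\nu)$, and let $S_\nu$ be its set of simple reflections with respect to the positive roots of $W$. An element $\mu\le\nu$ lies in $W_\nu$. If $I\subseteq S_\nu$ is its support, we define
\[
\bad(\mu,\nu):=|I|-\ell_T(\mu).
\]
This number is $1$ for a bad edge and $0$ for a good edge (see Lemma \ref{lem:refine}). For a composition $\kk=(k_1,\dots,k_r)$ of $n$, put $b_0:=0$ and $b_i:=k_1+\cdots+k_i$. A chain $e=\omega_0<\cdots<\omega_r=c$ has \emph{shape} $\kk$ if $\ell_T(\omega_i)=b_i$ for all $i$. Let $M_\kk(W)$ be the sum of $\prod_i q_i^{\bad(\omega_{i-1},\omega_i)}$ over the chains of shape $\kk$. We set
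\[
P_N(b,k;q):=\sum_{j=0}^k\binom{b+j-1}{j}\binom{N-b-j}{k-j}q^j,\qquad
Q_N(\kk):=\prod_{i=1}^r P_N(b_{i-1},k_i;q_i),
\]
and we use the notation $Q_N$ for any sequence of nonnegative integers. The types $A_n$, $B_n$, $H_3$ and $I_2(m)$ are called \emph{coincidental}.

\begin{thm} \label{thm:formulas}
The following results hold for every $c$.
\begin{enumerate}
\item Let $0\le j_i\le k_i$ and $B=\bigcup_i\{b_{i-1}+1,\dots,b_{i-1}+j_i\}$. For every $W$, the coefficient of $q_1^{j_1}\cdots q_r^{j_r}$ in $M_\kk(W)$ is
\[
\frac{1}{\prod_i j_i!\,(k_i-j_i)!}\ \sum_{(p_1,\dots,p_n)}\ \prod_{l\in B}\left(\frac{h_{J_l}(p_l)}{2}-1\right),
\]
where the sum is over all orderings of $S$.
\item For $W=A_n$, $B_n$, $H_3$, $I_2(m)$, let $N=n+1$, $n$, $5/2$, $m/(m-2)$, respectively. Then $M_\kk(W)=\binom{N}{n}^{-1}Q_N(\kk)$.
\item In type $D_n$, we have
\begin{align*}
M_\kk(D_n)={}&\sum_{i=1}^r Q_{n-1}(k_1,\dots,k_i-1,\dots,k_r)\\
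&+\frac{n-2}{n-1}\binom{n-1}{k_r}q_r^{k_r}\,Q_{n-1}(k_1,\dots,k_{r-1}).
\end{align*}
\item The polynomial $M(W;q_1,\dots,q_n)$ has the form $f_1(q_1)\cdots f_n(q_n)$ if and only if $W$ is coincidental.
\end{enumerate}
\end{thm}

Parts (i)--(iii) answer the question of Biane and Josuat-Verg\`es for chains with prescribed ranks, and part (iv) proves Igusa's conjecture. When all $q_i=1$, the chains of a given shape were counted by Edelman \cite{Edelman} in type $A$, by Reiner \cite{Reiner} in type $B$, and by Athanasiadis and Reiner \cite{AR} in type $D$.

These chains correspond to cars that arrive in groups. Here we need a circular version of the type $D$ model. Put the spaces $1,\dots,n-1$ on a circle and space $n$ apart from it. A car whose preference is on the circle takes the first free space on the circle from there, and uses space $n$ only if the circle is full. A list of length $n$ is a \emph{prime parking function} if at least $j+1$ of its entries are at most $j$, for each $j\in[n-1]$. Let $\CP^D_n$ be the set of lists in $[n]^n$ that contain $n$ at most once and are not prime parking functions.

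The sets $\PF^A_n$, $\PF^B_n$ and $\CP^D_n$ are closed under rearrangement. A \emph{convoy parking function} of shape $\kk$ and of type $A_n$, $B_n$ or $D_n$ is a sequence $(C_1,\dots,C_r)$ of subsets of $[n]$, with $|C_i|=k_i$, whose concatenation belongs to the respective set. The set $C_i$ records the preferences of the $i$th convoy. The convoys arrive in turn. While some waiting car of the current convoy prefers an occupied space, one such car parks, and it is reluctant. When no such car is left, the rest of the convoy parks and is lucky. The number of reluctant cars does not depend on the choices made (Lemma \ref{lem:convoy}).

\begin{thm} \label{thm:convoys}
Let $W$ be of type $A_n$, $B_n$ or $D_n$. For all $c$, $\kk$ and $j_1,\dots,j_r$, the following sets have the same size:
\begin{enumerate}
\item the chains of shape $\kk$ in $\NC(W,c)$ with $\bad(\omega_{i-1},\omega_i)=j_i$ for all $i$;
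\item the convoy parking functions of the same type and shape in which the $i$th convoy has $j_i$ reluctant cars for all $i$.
\end{enumerate}
\end{thm}

Section 2 contains the basic algorithm and the proof of Theorem \ref{thm:uniform}. In Section 3 we apply the same algorithm to words and prove Theorem \ref{thm:words}. Theorems \ref{thm:classical} and \ref{thm:no-lot} are proved in Section 4, and Theorems \ref{thm:formulas} and \ref{thm:convoys} in Section 5.

\section{Noncrossing partitions and parking functions of $W$}
\subsection{Noncrossing rays}
Let $W$ act on a Euclidean space $V$ of dimension $n$. Let $\Phi$ be its set of roots, all of length one, and let $\beta_s$ be the simple root of $s\in S$. Fix a lexicographic order $\succ$ on $V$ in which all positive roots are $\succ0$. One may use the coordinates in the basis of simple roots or, in the classical types, the usual coordinates.

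The pointwise stabilizer $W_Y$ of a flat $Y$ is a reflection group on $Y^\perp$. A \emph{ray} of $Y$ is a unit vector $z\in Y^\perp$ such that $Y\oplus\mathbb{R}z$ is a flat. We scale all fundamental weights to length one. The rays of $Y$ are then the $W_Y$-images of the fundamental weights of $W_Y$, and each $W_Y$-orbit of rays contains exactly one fundamental weight \cite[Chapter~1]{Humphreys}. Hence a ray $z$ lies in the span of the roots of a single irreducible factor of $W_Y$. We write $h(Y,z)$ for the Coxeter number of that factor.

We use two known facts.
\begin{itemize}
\item[(F1)] Every $\nu\in\NC(W,c)$ is a standard Coxeter element of $(W_\nu,S_\nu)$. The interval $[e,\nu]$ is $\NC(W_\nu,\nu)$, and $\nu$ covers exactly the elements $\nu t$ with $t\in T\cap W_\nu$. An edge of this interval is good in $W$ if and only if it is good in $W_\nu$. See \cite[Sections~2 and~3]{BJ}.
\item[(F2)] If $W$ is irreducible, then $|\Phi|=nh$ and the group $\langle c\rangle$ of order $h$ acts freely on $\Phi$. Freeness holds because, for $n\ge2$, the element $c$ acts as a rotation of order $h$ on a plane to which no root is orthogonal. See \cite{Steinberg} or \cite[Sections~3.16--3.18]{Humphreys}.
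\end{itemize}

A ray $y$ of $\Fix(\nu)$ is \emph{noncrossing} if $\Fix(\nu)\oplus\mathbb{R}y=\Fix(\mu)$ for some edge $(\mu,\nu)$. We then say that $y$ \emph{belongs} to this edge. The next lemma is a version for vectors of the description of the $c$-orbits of coatoms in \cite[Proposition~3.2]{JV}. Working with vectors gives a short case-free proof.

\begin{lem} \label{lem:rays}
Let $\nu\in\NC(W,c)$, let $z$ be a ray of $\Fix(\nu)$, and put $h'=h(\Fix(\nu),z)$.
\begin{enumerate}
\item Each noncrossing ray of $\Fix(\nu)$ belongs to a unique edge $(\mu,\nu)$. Each such edge has exactly two rays, and they are opposite.
\item The orbit $W_\nu z$ contains exactly $h'$ noncrossing rays, namely the images of its fundamental weight under the powers of $\nu$.
\end{enumerate}
List these rays as $y_0\succ y_1\succ\cdots\succ y_{h'-1}$, and call $\delta$ the \emph{index} of $y_\delta$.
\begin{enumerate}
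\setcounter{enumi}{2}
\item The edge of $y_\delta$ is good if and only if $\delta\in\{0,h'-1\}$.
\item The ray $-y_\delta$ has index $h'-1-\delta$ in its own orbit.
\end{enumerate}
\end{lem}

\begin{proof}
By (F1) we may work in $W_\nu$. The rays of an edge $(\nu t,\nu)$ lie in the span of the roots of the irreducible factor that contains $t$. So we may assume that $W_\nu=W$ is irreducible, $\nu=c$ and $h'=h$.

(i) For $t\in T$, the space $\Fix(ct)$ is a line, which contains two unit vectors. If $y$ is one of them, then $ty=c^{-1}y$. Since $\Fix(c)=0$, the vector $y-c^{-1}y=y-ty$ is a nonzero multiple of a root of $t$. Thus $y$ determines $t$.

(ii) The set of noncrossing rays is stable under $c$, because $c(ct)c^{-1}=c(ctc^{-1})$. By the proof of (i), normalizing $y-c^{-1}y$ gives a bijection of this set onto $\Phi$, and the bijection commutes with $c$. By (F2), the noncrossing rays form $n$ orbits of size $h$ under $\langle c\rangle$.

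For $s\in S$, delete $s$ from a reduced word of $c$. The resulting element is covered by $c$ and fixes the fundamental weight $\varpi_s$, so $\varpi_s$ is noncrossing. The $n$ fundamental weights lie in distinct $W$-orbits. Therefore they represent the $n$ orbits under $\langle c\rangle$, and the noncrossing rays in $W\varpi_s$ are exactly the $h$ vectors $c^j\varpi_s$.

(iii) By the strong exchange condition, $(ct,c)$ is good if and only if $ct$ is obtained by deleting a letter from a reduced word of $c$. Hence the rays of the good edges are the vectors $\pm\varpi_s$, that is, the dominant and the antidominant rays. The orbit $Wz$ contains one vector of each kind. The dominant vector exceeds every other vector of the orbit by a nonnegative combination of simple roots, so it is $y_0$. For the same reason, the antidominant vector is $y_{h-1}$.

(iv) Negation maps the noncrossing rays in $Wz$ onto those in $W(-z)$, and it reverses the order $\succ$.
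\end{proof}

\subsection{From flags to chains}
Call an orthonormal basis $z_1,\dots,z_n$ of $V$ \emph{adapted} if each of the spaces
\[
X_i:=\mathrm{span}(z_{i+1},\dots,z_n),\qquad 0\le i\le n,
\]
is a flat. Then $z_i$ is a ray of $X_i$, and we put $h_i:=h(X_i,z_i)$. The following procedure takes an adapted basis and integers $0\le\delta_i<h_i$. It builds a chain from the top down, together with a decreasing sequence of cosets $G_i$ in $W$.

\medskip
\noindent
{\bf Algorithm A}

Set $\omega_n=c$ and $G_n=W$. For $i=n,\dots,1$, do the following.

(i) Let $y$ be the noncrossing ray of $\Fix(\omega_i)$ that has index $\delta_i$ in the orbit $G_iz_i$.

(ii) Let $(\omega_{i-1},\omega_i)$ be the edge of $y$. Explicitly, $\omega_{i-1}=\omega_it_i$, where $t_i$ is the reflection along $y-\omega_i^{-1}y$.

(iii) Set $G_{i-1}=\{g\in G_i: gz_i=y\}$.

The output is the pair $(g,\ww)$, where $G_0=\{g\}$ and $\ww$ is the chain $\omega_0<\cdots<\omega_n$.

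\begin{pro} \label{pro:A}
For a fixed adapted basis, Algorithm A is well defined. It is a bijection from the sequences $(\delta_1,\dots,\delta_n)$ with $0\le\delta_i<h_i$ onto the pairs $(g,\ww)\in W\times\MC(W,c)$ such that $gX_i=\Fix(\omega_i)$ for all $i$. The edge $(\omega_{i-1},\omega_i)$ is good if and only if $\delta_i\in\{0,h_i-1\}$.
\end{pro}

\begin{proof}
We claim that every $g\in G_i$ satisfies
\begin{equation} \label{eqn:invariant}
gX_i=\Fix(\omega_i),\qquad G_i=W_{\omega_i}g=gW_{X_i}.
\end{equation}
This is clear for $i=n$. Suppose it holds for $i$. Then $G_iz_i$ is the $W_{\omega_i}$-orbit of the ray $gz_i$ of $\Fix(\omega_i)$, and $h(\Fix(\omega_i),gz_i)=h_i$. So $y$ and $\omega_{i-1}$ exist by Lemma \ref{lem:rays}. The set $G_{i-1}$ is a coset of the stabilizer of $y$ in $W_{\omega_i}$, and this stabilizer is $W_{\omega_{i-1}}$. The elements of $G_{i-1}$ map $X_{i-1}=X_i\oplus\mathbb{R}z_i$ onto $\Fix(\omega_i)\oplus\mathbb{R}y=\Fix(\omega_{i-1})$. This proves the claim. In particular, $\omega_0=e$ and $G_0$ has one element.

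Conversely, let $(g,\ww)$ satisfy $gX_i=\Fix(\omega_i)$ for all $i$. Then $gz_i$ is a noncrossing ray belonging to $(\omega_{i-1},\omega_i)$. If the algorithm returns $(g,\ww)$, then step (iii) forces $\delta_i$ to be the index of $gz_i$. With these values of $\delta_i$, downward induction shows that the algorithm chooses $y=gz_i$ at step $i$, produces $\omega_{i-1}$, and keeps $g$ in $G_{i-1}$. Hence the map is bijective. The last assertion is Lemma \ref{lem:rays}(iii).
\end{proof}

\subsection{The bijection $\varphi$}
For $s\in J\subseteq S$, let $\varpi_{J,s}$ be the fundamental weight of $W_J$ at $s$. Given $\alpha=((p_1,\delta_1),\dots,(p_n,\delta_n))\in\PF(W)$, put $z_i=\varpi_{J_i,p_i}$. Equivalently, apply the Gram--Schmidt process to $\beta_{p_1},\dots,\beta_{p_n}$. This basis is adapted, with $W_{X_i}=W_{J_i}$ and $h_i=h_{J_i}(p_i)$. We define $\varphi(\alpha)$ to be the chain that Algorithm A returns for this basis and the displacements $\delta_1,\dots,\delta_n$.

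\begin{exa} \label{exa:D4} {\rm
In type $D_4$, let $s_1,\dots,s_4$ be the reflections along $e_1-e_2$, $e_2-e_3$, $e_3-e_4$, $e_3+e_4$. Then $c=s_1s_2s_3s_4$ maps $(v_1,v_2,v_3,v_4)$ to $(-v_3,v_1,v_2,-v_4)$. Take $\rho$ as in Section 4.1, and let
\[
\alpha=((s_2,0),(s_3,1),(s_1,0),(s_4,1)).
\]
We write vectors up to positive multiples. Here $z_4=(1,1,1,1)$, and its images under $\langle c\rangle$ are
\[
(1,1,1,1)\succ(1,1,-1,-1)\succ(1,-1,-1,1),
\]
followed by their negatives. Since $\delta_4=1$, we take $y=(1,1,-1,-1)$. Then $y-c^{-1}y=(0,2,0,-2)$, so $t_4=(2,4)(-2,-4)$. Table \ref{tab:D4} lists all the steps. As in \cite{CEFY}, good edges are marked $\circ$ and bad edges $\times$.
}
\end{exa}

\begin{table}[ht]
\caption{Algorithm A for the parking function in Example \ref{exa:D4}.}
\label{tab:D4}
\centering
{\small
\begin{tabular}{c|ccccc|c}
$i$ & $(p_i,\delta_i)$ & $z_i$ & $y$ & $t_i$ & $\ell_S(\omega_i)$ & $\circ\times$\\
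\hline
4 & $(s_4,1)$ & $(1,1,1,1)$ & $(1,1,-1,-1)$ & $(2,4)(-2,-4)$ & 4 & $\times$\\
3 & $(s_1,0)$ & $(3,-1,-1,-1)$ & $(3,-1,1,1)$ & $(1,-3)(-1,3)$ & 5 & $\circ$\\
2 & $(s_3,1)$ & $(0,1,1,-2)$ & $(0,1,-1,2)$ & $(2,-4)(-2,4)$ & 4 & $\times$\\
1 & $(s_2,0)$ & $(0,1,-1,0)$ & $(0,1,1,0)$ & $(2,-3)(-2,3)$ & 5 & $\circ$
\end{tabular}
}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Suppose the pairs $(p_l,\delta_l)$ with $l>i$ are given. They determine $J=J_i$, $\omega_i$ and $G_i$. We show that step $i$ matches the possible values of $(p_i,\delta_i)$ bijectively with the elements covered by $\omega_i$.

By (\ref{eqn:invariant}), the sets $G_i\varpi_{J,s}$ with $s\in J$ are the $W_{\omega_i}$-orbits of rays of $\Fix(\omega_i)$, each listed once. So the noncrossing rays of $\Fix(\omega_i)$ are labeled bijectively by the pairs $(s,\delta)$ with $s\in J$ and $0\le\delta<h_J(s)$, where $s$ gives the orbit and $\delta$ the index. The vector $-\varpi_{J,s}$ lies in the $W_J$-orbit of $\varpi_{J,s^*}$. By Lemma \ref{lem:rays}(iv), the two rays of an edge therefore have labels
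\[
(s,\delta)\qquad\text{and}\qquad(s^*,h_J(s)-1-\delta).
\]
By (\ref{eqn:rho}), we have $h_J(s)-1-\delta<\rho_J(s^*)$ if and only if $\delta\ge\rho_J(s)$. Thus exactly one of the two labels is allowed for car $i$.

It follows that $\varphi$ is a bijection. Its inverse reads the edges from the top down and selects the allowed label at each step. Since $\delta_i<\rho_{J_i}(p_i)\le h_i-1$, Proposition \ref{pro:A} shows that the $i$th edge is good if and only if $\delta_i=0$. Finally, $gW_{J_i}g^{-1}=W_{\omega_i}$ by (\ref{eqn:invariant}). Hence $gp_1\cdots p_ig^{-1}$ and $\omega_i$ are Coxeter elements of the same reflection group, and so they are conjugate.
\end{proof}

Allow now all values $0\le\delta_i<h_{J_i}(p_i)$. By the proof above, each step becomes two-to-one, so every chain is produced $2^n$ times. Exactly two values of $\delta_i$ give a good edge. We obtain
\begin{equation} \label{eqn:sum}
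M(W;q_1,\dots,q_n)=\sum_{(p_1,\dots,p_n)}\ \prod_{i=1}^n\left(1+\Big(\frac{h_{J_i}(p_i)}{2}-1\Big)q_i\right),
\end{equation}
summed over all orderings of $S$. This is the expanded form of the recursions in \cite{JV} and \cite[Section~6]{Igusa}.

\medskip
\noindent
{\bf Remarks.} The proof of Theorem \ref{thm:uniform} applies without change to reducible groups. For $W=\mathfrak{S}_{n+1}$ and $c=(1,2,\dots,n+1)$, the noncrossing rays of $\Fix(\nu)$ correspond to the proper cyclic intervals of the cycles of $\nu$. With the usual coordinates, and with $\rho$ given by position, $\varphi$ is then the bijection $\varphi_A$ of \cite{CEFY}.

\section{Words of $W$}
We now apply Algorithm A to all flags of flats. Let $Y$ be a flat of codimension one in a flat $X$. Let $z(X,Y)$ be the unit vector in $X\cap Y^\perp$ that is $\succ0$, and put $h(X,Y):=h(Y,z(X,Y))$. These are the relative Coxeter numbers of Douvropoulos and Josuat-Verg\`es. The following identity is contained in their restricted Laplacian recursion \cite[Section~4]{DJ}; we include a direct proof.

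\begin{lem} \label{lem:trace}
For every flat $X$, we have $\sum_Y h(X,Y)=h\dim X$, where $Y$ runs over the flats of codimension one in $X$.
\end{lem}

\begin{proof}
The quadratic form $\sum_{\beta\in\Phi}\langle\beta,v\rangle^2$ is $W$-invariant and has trace $|\Phi|=nh$. Since $W$ is irreducible, the form equals $h|v|^2$. Let $\beta_X$ be the orthogonal projection of $\beta$ on $X$. Summing over an orthonormal basis of $X$ gives $\sum_{\beta}|\beta_X|^2=h\dim X$.

A root $\beta$ with $\beta_X\neq0$ is a root of $W_Y$ for exactly one $Y$, namely $Y=X\cap\beta^\perp$. For every root $\beta$ of $W_Y$, we have $|\beta_X|^2=\langle\beta,z(X,Y)\rangle^2$. Apply the formula for the quadratic form to the irreducible factor of $W_Y$ whose span contains $z(X,Y)$. It shows that the roots of $W_Y$ contribute $h(X,Y)$ in total.
\end{proof}

Let $\Lambda(X)$ be the list of all pairs $(Y,\delta)$, where $Y$ is a flat of codimension one in $X$ and $0\le\delta<h(X,Y)$. We put first the $2\kappa(X)$ pairs with $\delta\in\{0,h(X,Y)-1\}$, and then the others. Within each of these two groups, we sort by $z(X,Y)$ and then by $\delta$. By Lemma \ref{lem:trace}, the list has length $h\dim X$. The image of a word $x_1\cdots x_n$ with $x_i\in[(n+1-i)h]$ is constructed as follows.

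\medskip
\noindent
{\bf Algorithm B}

(i) Set $X_0=V$. For $i=1,\dots,n$, let $(X_i,\delta_i)$ be the $x_i$th entry of $\Lambda(X_{i-1})$, and set $z_i=z(X_{i-1},X_i)$.

(ii) Run Algorithm A on $z_1,\dots,z_n$ and $\delta_1,\dots,\delta_n$. Its output is $\psi(x_1\cdots x_n)$.

\begin{proof}[Proof of Theorem \ref{thm:words}]
Step (i) is a bijection from the words onto the complete flags of flats $X_0\supset\cdots\supset X_n$ with labels $0\le\delta_i<h(X_{i-1},X_i)$. A pair $(g,\ww)$ satisfies $gX_i=\Fix(\omega_i)$ for all $i$ for exactly one flag. Hence step (ii) is a bijection from the labeled flags onto $W\times\MC(W,c)$, by Proposition \ref{pro:A}. By the same proposition, the $i$th edge is good if and only if $x_i\le2\kappa(X_{i-1})$. The result follows, since $\kappa(X_{i-1})=\kappa(gX_{i-1})$.
\end{proof}

In type $A$, a step of the flag merges two blocks of a set partition, and $h(X,Y)$ is the size of the new block. So Algorithm B can be seen as an analogue for Coxeter groups of Pitman's double counting of trees \cite{Pitman}.

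In the coincidental types, the thresholds in Theorem \ref{thm:words} do not depend on the chain. This gives a product formula, known in types $A$ and $B$ from \cite{BJ2,CEFY,Igusa,IS}.

\begin{pro} \label{pro:coincidental}
If $W$ is coincidental and $N$ is as in Theorem \ref{thm:formulas}\textup{(ii)}, then
\begin{equation} \label{eqn:product}
M(W;q_1,\dots,q_n)=\binom{N}{n}^{-1}\prod_{i=1}^n\big(N-i+1+(i-1)q_i\big).
\end{equation}
\end{pro}

\begin{proof}
We first check that $2\kappa(X)=kd_k$ for every flat $X$ of dimension $k\ge1$. In types $A$ and $B$, the arrangement induced on $X$ is of type $A_k$ or $B_k$, so $2\kappa(X)$ is $k(k+1)$ or $2k^2$. For every $W$, the claim holds for $k=1$ and $k=n$, because $d_1=2$ and $d_n=h$. There remains the case of a plane $X$ in type $H_3$. Here each $W_Y$ has rank two and contains $h(X,Y)$ reflections. As $H_3$ has $15$ reflections, we get $\sum_Y(h(X,Y)-1)=14$. Lemma \ref{lem:trace} then gives $\kappa(X)=20-14=6=d_2$.

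By Theorem \ref{thm:words}, we now have
\[
|W|\cdot M(W;q_1,\dots,q_n)=n!\prod_{i=1}^n\big(d_{n+1-i}+(h-d_{n+1-i})q_i\big).
\]
In each of the four types, $d_{n+1-i}=h(N-i+1)/N$. Dividing by $|W|=d_1\cdots d_n$ gives (\ref{eqn:product}).
\end{proof}

\section{Parking functions of types $A$, $B$ and $D$}
\subsection{Three streets}
For $i<n$, let $s_i$ be the reflection along $e_i-e_{i+1}$. Let $s_n$ be the reflection along $e_n-e_{n+1}$, $e_n$ or $e_{n-1}+e_n$ in type $A$, $B$ or $D$, respectively. We regard $s_i$ as a parking space in the bay $\overline{s_i}=i$, except that $\overline{s_n}=n-1$ in type $D$. Cars drive toward the higher bays. A car that reaches the end leaves in type $A$, and turns back in types $B$ and $D$.

The bays of a connected set $K\subseteq S$ form an interval $\overline{K}$. Call $K$ \emph{terminal} if it contains $s_n$ in type $B$, or both $s_{n-1}$ and $s_n$ in type $D$. No set is terminal in type $A$. A terminal set has $h_K=2|\overline{K}|$. Any other connected set is a path of type $A$ with one node in each of its bays. Hence (\ref{eqn:rho}) is satisfied by
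\[
\rho_K(s)=|R_K(s)|,\qquad\text{where}\quad
R_K(s):=\begin{cases}
\overline{K} &\mbox{if $K$ is terminal;}\\
\{\min\overline{K},\dots,\overline{s}\} &\mbox{otherwise.}
\end{cases}
\]

\begin{lem} \label{lem:street}
Let $J$ be the set of occupied spaces, let $p\notin J$, and let $K$ be the component of $J\cup\{p\}$ that contains $p$. The next car parks in the bay $\overline{p}$ if and only if its preference lies in $R_K(p)$.
\end{lem}

\begin{proof}
A car with preference $a\le\overline{p}$ parks in $\overline{p}$ if and only if the bays $a,\dots,\overline{p}-1$ are full, that is, $a\ge\min\overline{K}$. A car with preference $a>\overline{p}$ parks in $\overline{p}$ if and only if it may turn back and all bays beyond $\overline{p}$ are full. When $\overline{p}$ is not the last bay, this says exactly that $K$ is terminal. When $\overline{p}$ is the last bay, there is no such preference, and the two cases in the definition of $R_K(p)$ agree.
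\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Let the cars park on the street of the given type. Suppose car $i$ has preference $a_i$ and takes the space $p_i$. Let $\delta_i$ be the least nonnegative residue of $\overline{p_i}-a_i$ modulo $\rho_{J_i}(p_i)$. By Lemma \ref{lem:street}, the preferences of car $i$ that are compatible with a given outcome $(p_1,\dots,p_n)$ form an interval of $\rho_{J_i}(p_i)$ integers containing $\overline{p_i}$. They correspond bijectively to the allowed values of $\delta_i$, and $a_i=\overline{p_i}$ corresponds to $\delta_i=0$. In type $D$, each outcome is compatible with exactly one sign. We have thus obtained a bijection onto $\PF(W)$ that preserves the set of reluctant cars. Composing it with $\varphi$ settles types $A$ and $D$.

In type $B$, it remains to pass from the circle to the dead-end street. We do so one car at a time. If car $i$ prefers the $j$th smallest occupied (respectively, free) space of the circle, let it prefer the $j$th smallest occupied (respectively, free) space of the street. Both have $i-1$ occupied spaces at that moment. So this is a bijection of $[n]^n$ onto itself that preserves the set of reluctant cars.
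\end{proof}

For instance, the parking function in Example \ref{exa:D4} comes from the list $(2,2,1,2)$, with the sign that fills $s_3$ before $s_4$.

\subsection{The polynomial of type $D$}
Put $N=n-1$ and $L_j(q):=N-j+jq$. For $k\in[n]$, let
\[
U_k:=\prod_{1\le i<k}L_{i-1}(q_i)\prod_{k<i\le n}L_{i-2}(q_i).
\]
By (\ref{eqn:product}), this is the polynomial of $B_{n-1}$ in the variables other than $q_k$.

\begin{pro} \label{pro:D}
We have
\begin{equation} \label{eqn:D}
M(D_n;q_1,\dots,q_n)=\frac{2}{N}\sum_{k=1}^{N}L_{k-1}(q_k)U_k=\sum_{k=1}^nU_k+(n-2)q_nU_n .
\end{equation}
\end{pro}

\begin{proof}
Put $T_k=L_{k-1}(q_k)U_k$. We sort the elements of $\PF^D_n$ by the first car $k$ that parks in the last bay. The other bays hold $N-1$ cars, so $k\le N$. The possible lists $(a_1,\dots,a_k)$ are those for which, on a circle with $N$ spaces, car $k$ takes space $N$. For these lists, the first $k$ cars behave in the same way on the circle and on the street. By rotational symmetry, their total weight is $\frac1N\prod_{i\le k}L_{i-1}(q_i)$.

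When a car $i>k$ arrives, exactly $i-2$ bays are full, whether the last bay holds one car or two. So this car contributes $L_{i-2}(q_i)$. With the two signs, the total weight for a given $k$ is $2T_k/N$. The first equality now follows from Theorem \ref{thm:classical}.

For $k\ge2$ we also have $T_{k-1}=L_{k-2}(q_k)U_k$. Since $(k-1)L_{k-2}-(k-2)L_{k-1}=N$, we obtain
\[
NU_k=(k-1)T_{k-1}-(k-2)T_k\qquad(1\le k\le n),
\]
where the first term on the right is absent for $k=1$. Summing over $k$ gives $N\sum_kU_k=2\sum_{k\le N}T_k-(n-2)T_n$. As $T_n=Nq_nU_n$, the second equality follows.
\end{proof}

\noindent
{\bf Remarks.} Igusa \cite[Section~7]{Igusa} asked which independent events lie behind the product formula in the other Dynkin types. The proof above answers this in type $D_n$. Choose an element of $\PF^D_n$ uniformly at random, and single out the first car that enters the last bay. Since $\frac2N\sum_{k\le N}L_{k-1}(q)=n+(n-2)q$, this car is reluctant with probability $(n-2)/(2n-2)$. The $j$th of the other cars is reluctant with probability $(j-1)/(n-1)$, and these $n$ events are independent.

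\subsection{The remaining types}

\begin{proof}[Proof of Theorem \ref{thm:no-lot}]
In the classical types, the assertion follows from Theorem \ref{thm:classical}. Conversely, suppose $M(W;q_1,\dots,q_n)$ is a linear combination, with positive coefficients, of nonzero enumerators. Each lot that occurs has total capacity at least $n$.

Consider a list of $n-1$ preferences for which all of these $n-1$ cars park. At most $n-1$ bays are then full, and at least one bay is not. So the list has at most $n-1$ successful extensions with a reluctant last car, and at least one with a lucky last car. On the other hand, (\ref{eqn:sum}) shows that the chains with a bad last edge are $h/2-1$ times as many as those with a good last edge. Hence $h/2-1\le n-1$, that is, $h\le2n$. This excludes $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, and $I_2(m)$ for $m\ge5$.

For $E_6$ we have $h=2n$, so all the estimates above are equalities. In every lot that occurs, any five parked cars therefore leave five bays full and exactly one bay not full. Thus there are six bays, and each bay used by these cars has capacity one. Every bay is used by some list of five lucky cars, so all capacities are one. The enumerator of such a lot has constant term $6!=720$. Its coefficient of $q_2q_3\cdots q_6$ is at most $6\cdot5!=720$, since car $i$ has only $i-1$ full bays to prefer. Hence in $M(E_6;q_1,\dots,q_6)$ this coefficient cannot exceed the constant term.

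However, the first edge of a chain is always good, so both numbers can be read from Theorem \ref{thm:JV}. The degrees of $E_6$ are $2,5,6,8,9,12$. The constant term is $720$, while the coefficient of $q^5$ is
\[
\frac{720}{51840}\cdot12\cdot(10\cdot7\cdot6\cdot4\cdot3)=840.
\]
This contradiction completes the proof.
\end{proof}

\section{Chains with arbitrary ranks}
\subsection{Reduction to maximal chains}
For $I\subseteq S_\nu$, let $\nu_I$ be the subword of $\nu$ formed by the letters in $I$. We need one more known fact, which is \cite[Corollary~4.10]{BJ} applied to $W_\nu$; see also \cite[Section~2.3]{DJ}.
\begin{itemize}
\item[(F3)] Let $\mu\le\nu$ have support $I\subseteq S_\nu$. The elements of $[\mu,\nu]$ that can be reached from $\mu$ by going up along bad edges form a Boolean lattice of rank $|I|-\ell_T(\mu)$. Its covering pairs are the bad edges between these elements, and its maximum is $\nu_I$.
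\end{itemize}

\begin{lem} \label{lem:refine}
Let $\mu\le\nu$ and $k=\ell_T(\nu)-\ell_T(\mu)$. The number of saturated chains from $\mu$ to $\nu$ that consist of $j$ bad edges followed by $k-j$ good edges is $j!\,(k-j)!$ if $j=\bad(\mu,\nu)$, and zero otherwise.
\end{lem}

\begin{proof}
Let $I\subseteq S_\nu$ be the support of $\mu$, and let $\xi$ be the element reached after the $j$ bad edges. Going down along a good edge deletes a letter, so $\xi=\nu_{I'}$ for some $I'\subseteq S_\nu$. From $\mu\le\xi$ we get $I\subseteq I'$. By (F3) we have $\xi\le\nu_I$, and so $I'\subseteq I$. Hence $\xi=\nu_I$ and $j=\bad(\mu,\nu)$. For this $j$, there are $j!$ choices for the lower part of the chain, by (F3). The upper part is given by any of the $(k-j)!$ orders in which the letters of $S_\nu\setminus I$ can be deleted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formulas}]
(i) Take a maximal chain whose bad edges are exactly in the positions $B$, and keep its elements of ranks $b_0,\dots,b_r$. By Lemma \ref{lem:refine}, this gives precisely the chains of shape $\kk$ with $\bad(\omega_{i-1},\omega_i)=j_i$ for all $i$. Each of them arises $\prod_ij_i!\,(k_i-j_i)!$ times. With $q_B:=\prod_{l\in B}q_l$, we therefore have
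\begin{equation} \label{eqn:reduction}
[q_1^{j_1}\cdots q_r^{j_r}]\,M_\kk(W)=\frac{[q_B]\,M(W;q_1,\dots,q_n)}{\prod_ij_i!\,(k_i-j_i)!}.
\end{equation}
Now apply (\ref{eqn:sum}).

(ii) Substitute (\ref{eqn:product}) into (\ref{eqn:reduction}). Write $b=b_{i-1}$, $k=k_i$ and $j=j_i$. The positions $b+1,\dots,b+k$ contribute
\[
\frac{1}{j!}\prod_{l=b+1}^{b+j}(l-1)\cdot\frac{1}{(k-j)!}\prod_{l=b+j+1}^{b+k}(N-l+1)=\binom{b+j-1}{j}\binom{N-b-j}{k-j},
\]
which is the coefficient of $q^j$ in $P_N(b,k;q)$.

(iii) Substitute the last expression in (\ref{eqn:D}) into (\ref{eqn:reduction}). The term $U_l$ contributes only if $l\notin B$, that is, if $l$ is one of the $k_i-j_i$ positions $b_{i-1}+j_i+1,\dots,b_i$ for some $i$. Deleting such a position leaves the pattern of bad and good positions for the sequence $(k_1,\dots,k_i-1,\dots,k_r)$ and the same $j_1,\dots,j_r$. The $k_i-j_i$ choices of $l$ turn $(k_i-j_i)!$ into $(k_i-1-j_i)!$ in the denominator. By the computation in (ii), these terms give $Q_{n-1}(k_1,\dots,k_i-1,\dots,k_r)$.

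The term $(n-2)q_nU_n$ contributes only if $n\in B$, that is, if $j_r=k_r$. The first $b_{r-1}$ positions then give $Q_{n-1}(k_1,\dots,k_{r-1})$, and the last $k_r$ positions give
\[
\frac{n-2}{k_r!}\prod_{l=n-k_r+1}^{n-1}(l-1)=\frac{n-2}{n-1}\binom{n-1}{k_r}.
\]

(iv) Proposition \ref{pro:coincidental} gives one direction. Suppose that $W$ is not coincidental and that the polynomial has the stated form. Let $m(s,s')$ be the order of $ss'$. Then $h_{J_2}(p_2)=m(p_1,p_2)$. By (\ref{eqn:sum}), the coefficient of the monomial $q_2$, divided by the constant term $n!$, is
\[
\theta=\frac{1}{n(n-1)}\sum_{\{s,s'\}}\big(m(s,s')-2\big)>0,
\]
where the sum is over the two-element subsets of $S$. So $f_2$ is a multiple of $1+\theta q_2$. By Theorem \ref{thm:JV}, we must have $\theta=(h-d)/d$ for some degree $d$. In other words, $h/(1+\theta)$ is a degree.

In types $D_n$ and $E_n$, we have $\theta=1/n$, which forces $n+1$ to divide $h$. This fails for $h=2n-2$ with $n\ge4$, and for $(n,h)=(6,12)$, $(7,18)$, $(8,30)$. In type $F_4$, we have $\theta=1/3$ and $h/(1+\theta)=9$, while the degrees are $2,6,8,12$. In type $H_4$, we have $\theta=5/12$ and $h/(1+\theta)=360/17$. Each case gives a contradiction.
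\end{proof}

\begin{exa} {\rm
For $W=H_3$ and $\kk=(1,2)$, part (ii) gives $M_\kk(H_3)=3+4q_2+8q_2^2$. This counts the $15$ reflections by the size of their support. For the non-coincidental groups of rank four, (\ref{eqn:sum}) gives
\begin{align*}
M(D_4;q_1,\dots,q_4)&=(24+6q_2+18q_3+6q_2q_3)(1+2q_4),\\
M(F_4;q_1,\dots,q_4)&=(24+8q_2+28q_3+12q_2q_3)(1+5q_4),\\
M(H_4;q_1,\dots,q_4)&=(24+10q_2+38q_3+18q_2q_3)(1+14q_4).
\end{align*}
The first line agrees with (\ref{eqn:D}) and with the computation in \cite{Igusa}.
}
\end{exa}

\subsection{Convoys}
On a circle, the set of spaces taken by a collection of cars does not depend on their order of arrival. To see this, consider two consecutive cars. If, each on its own, they would take different spaces, then they take these two spaces in either order. Otherwise they take their common space and the next free one.

\begin{lem} \label{lem:convoy}
Suppose that $b$ of the $N$ spaces of a circle are occupied, and let $b+k\le N$.
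\begin{enumerate}
\item For a convoy with preference set $C$ of size $k$, the set of reluctant cars does not depend on the order in which they are chosen.
\item The sum of $q^{j}$ over all such sets $C$, where $j$ is the number of reluctant cars, is $P_N(b,k;q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Identify the cars with their preferences. For $R\subseteq C$, let $O(R)$ be the occupied set after the cars in $R$ have parked. This set grows with $R$. Call $R$ \emph{closed} if $C\cap O(R)\subseteq R$. In any run, the final set of reluctant cars is closed. By induction on the steps of the run, it is also contained in every closed set. So it is the smallest closed set.

(ii) We reveal $C$ gradually. At each step, take the smallest occupied space that has not been examined, and ask whether it lies in $C$. If it does, let the corresponding car park. A positive answer leaves the number of unexamined occupied spaces unchanged, and a negative answer lowers it by one. So the process stops at the $b$th negative answer, and by then exactly the reluctant cars have parked.

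There are $\binom{b+j-1}{j}$ such sequences of answers with $j$ positive answers; for $b=0$, only the empty sequence occurs. Each sequence determines the $j$ reluctant cars and the $b+j$ occupied spaces. The rest of $C$ is an arbitrary set of $k-j$ of the $N-b-j$ free spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convoys}]
Give each reluctant car of the $i$th convoy the weight $q_i$. By Lemma \ref{lem:convoy}, on a circle with $N\ge k_1+\cdots+k_r$ spaces, the sequences of convoys of sizes $k_1,\dots,k_r$ have total weight $Q_N(k_1,\dots,k_r)$. Moreover, rotating the circle does not change the weight of a sequence. We compare the totals with Theorem \ref{thm:formulas}.

In type $B_n$, the total is $Q_n(\kk)=M_\kk(B_n)$.

In type $A_n$, we use Pollak's rotation argument on a circle with $n+1$ spaces. Exactly one of the $n+1$ rotations of a sequence leaves space $n+1$ empty. The sequences that do so are the convoy parking functions of type $A_n$, and their cars behave as on the one-way street. So the total is $Q_{n+1}(\kk)/(n+1)=M_\kk(A_n)$.

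In type $D_n$, suppose first that $n\in C_i$. The other $n-1$ cars fill the circle, and the car that prefers $n$ is lucky. These sequences have total weight $Q_{n-1}(k_1,\dots,k_i-1,\dots,k_r)$.

Now consider all sequences in which no car prefers $n$. During the last convoy, the waiting cars always outnumber the free spaces of the circle. Their preferences are distinct, so one of them prefers an occupied space. Hence all $k_r$ cars are reluctant, and the total weight is
\[
\binom{n-1}{k_r}q_r^{k_r}\,Q_{n-1}(k_1,\dots,k_{r-1}).
\]
It remains to remove the prime parking functions. Let $u_a$ be the number of cars that prefer $a$. The integers $u_1-1,\dots,u_{n-1}-1$ have sum $1$. By the cycle lemma, exactly one of their $n-1$ cyclic shifts has all partial sums positive. Thus exactly one rotation of each sequence is a prime parking function. Removing it multiplies the total by $(n-2)/(n-1)$. Adding the two cases gives the formula for $M_\kk(D_n)$ in Theorem \ref{thm:formulas}(iii).
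\end{proof}

Taking $\kk=(1,\dots,1)$ shows that type $D_n$, like types $A_n$ and $B_n$, can be realized by a single lot with $n$ spaces of capacity one and no sign. Its successful lists form the set $\CP^D_n$.

\section{Concluding Remarks}
Two of our results leave room for a more explicit treatment. Theorem \ref{thm:convoys} is proved by counting both sides, whereas Theorems \ref{thm:uniform}, \ref{thm:words} and \ref{thm:classical} come with algorithms. It would be interesting to have a version of Algorithm A that descends several ranks in one step and produces the convoys directly.

Theorem \ref{thm:words} proves Theorem \ref{thm:JV} bijectively in the coincidental types, and Section 4.2 explains its factors in type $D$. For $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$, our bijections keep track of the bad edges but do not explain why the diagonal polynomial factors. By Theorem \ref{thm:formulas}(iv), the factors cannot correspond to edges in fixed positions. We do not know a natural family of independent events in these five types.

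\begin{thebibliography}{99}

\bibitem{AR} C.~A.~Athanasiadis, V.~Reiner, Noncrossing partitions for the group $D_n$, \textit{SIAM J. Discrete Math.} \textbf{18} (2004), 397--417.

\bibitem{Biane} P.~Biane, Parking functions of types $A$ and $B$, \textit{Electron. J. Combin.} \textbf{9} (2002), \#N7.

\bibitem{BJ2} P.~Biane, M.~Josuat-Verg\`es, Minimal factorizations of a cycle: a multivariate generating function, DMTCS Proc. (FPSAC 2016), 239--250; arXiv:1610.02982.

\bibitem{BJ} P.~Biane, M.~Josuat-Verg\`es, Noncrossing partitions, Bruhat order and the cluster complex, \textit{Ann. Inst. Fourier} \textbf{69} (2019), 2241--2289.

\bibitem{CD} G.~Chapuy, T.~Douvropoulos, Counting chains in the noncrossing partition lattice via the $W$-Laplacian, \textit{J. Algebra} \textbf{602} (2022), 381--404.

\bibitem{CI} S.~Chen, K.~Igusa, Generalized Goulden--Yong duals and signed minimal factorizations, arXiv:2311.05732.

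\bibitem{CEFY} Y.-J.~Cheng, S.-P.~Eu, T.-S.~Fu, J.-C.~Yao, On $q$-counting of noncrossing chains and parking functions, arXiv preprint, December 2023.

\bibitem{Deligne} P.~Deligne, Letter to E.~Looijenga, March 9, 1974.

\bibitem{DJ} T.~Douvropoulos, M.~Josuat-Verg\`es, The generalized cluster complex: refined enumeration of faces and related parking spaces, \textit{SIGMA} \textbf{19} (2023), 069.

\bibitem{Edelman} P.~H.~Edelman, Chain enumeration and non-crossing partitions, \textit{Discrete Math.} \textbf{31} (1980), 171--180.

\bibitem{Humphreys} J.~E.~Humphreys, \textit{Reflection Groups and Coxeter Groups}, Cambridge University Press, Cambridge, 1990.

\bibitem{Igusa} K.~Igusa, Probability distribution for exceptional sequences of type $A_n$, arXiv:2112.04996.

\bibitem{IS} K.~Igusa, E.~Sen, Exceptional sequences of type $B_n/C_n$ and those in the abelian tube, arXiv preprint.

\bibitem{JV} M.~Josuat-Verg\`es, Refined enumeration of noncrossing chains and hook formulas, \textit{Ann. Combin.} \textbf{19} (2015), 443--460.

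\bibitem{Pitman} J.~Pitman, Coalescent random forests, \textit{J. Combin. Theory Ser. A} \textbf{85} (1999), 165--193.

\bibitem{Reading} N.~Reading, Chains in the noncrossing partition lattice, \textit{SIAM J. Discrete Math.} \textbf{22} (2008), 875--886.

\bibitem{Reiner} V.~Reiner, Non-crossing partitions for classical reflection groups, \textit{Discrete Math.} \textbf{177} (1997), 195--222.

\bibitem{Stanley} R.~P.~Stanley, Parking functions and noncrossing partitions, \textit{Electron. J. Combin.} \textbf{4}(2) (1997), R20.

\bibitem{Steinberg} R.~Steinberg, Finite reflection groups, \textit{Trans. Amer. Math. Soc.} \textbf{91} (1959), 493--504.

\end{thebibliography}
\end{document}
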